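\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\sigma}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pos}{pos}
\DeclareMathOperator{\Neg}{neg}

\begin{document}

\title{A short computation of the Khovanov width of closed $3$-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lowrance determined the Khovanov width of every closed $3$-braid in terms of
its Murasugi normal form. We give a short proof of his formula, valid over the
integers and over every field. It uses the skein exact sequence, one conjugacy
in the braid group, and one dimension count in Lee homology. No homology group
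is taken as known except those of unlinks. We also give a brief proof of his
theorem that twisting a width-preserving crossing leaves the width unchanged.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology \cite{kho} of an oriented link $L\subset S^3$ is a
finitely generated bigraded abelian group $Kh(L)=\bigoplus Kh^{i,j}(L)$. Put
$\delta=j-2i$. The \emph{span} of a graded module is the smallest interval
containing all the degrees in which it is nonzero. If the $\delta$-span of
$Kh(L)$ is $[\delta_{\min},\delta_{\max}]$, then the \emph{Khovanov width} of
$L$ is
$$w_{Kh}(L)=\tfrac12(\delta_{\max}-\delta_{\min})+1.$$

We reprove the two main results of Lowrance \cite{low}.
\begin{itemize}
\item Replacing a width-preserving crossing by an alternating rational tangle
has no effect on the width (Theorem \ref{twist}).
\item A closed $3$-braid whose normal form has $n\neq0$ full twists has width
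$|n|+1$ or $|n|+2$, according to an explicit rule (Theorem \ref{main}).
\end{itemize}

The main simplification is in the second result. The proof in \cite{low} starts
from the rational homology of the torus links $T(3,q)$, found by Sto\v{s}i\'c
\cite{stos} and Turner \cite{turn}, and passes to integer coefficients by
computing their Turaev genus. It then uses a bigraded refinement of the
twisting theorem, the tabulated homology of three links, the thinness of
quasi-alternating links, and the Gordon--Litherland signature formula. Today
the width can also be read from the full integral homology of closed
$3$-braids, which is known through work of
Chandler--Lowrance--Sazdanovi\'c--Summers \cite{clss}, Kelom\"aki \cite{kel},
Sch\"utz \cite{sch} and Kelom\"aki--Sch\"utz \cite{ks}. That route gives much
more information, but requires a detailed analysis of tangle complexes.

We use none of these results. The braid words $h^n\s_1^c\s_2^{-1}$ and
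$h^n\s_2^m$, where $h$ is the full twist, join up into a single chain that
begins at the unknot and passes through all the positive $(3,q)$ torus links.
Each step adds a crossing whose other smoothing is an unlink. The width can
grow at only one step in six, and a dimension count shows that it does. Nearly
all the other normal forms are reached by adding crossings that cannot change
the width. The exceptional family in the theorem consists of mirror images of
links already treated.

Several ingredients are borrowed. Counting the six Lee generators of $T(3,3n)$
in homological degree $4n$ is an idea of Turner \cite[Section 3]{turn}; here it
is separated from the rest of his calculation. Adding the letters $\s_2^{-1}$
one at a time, and undoing the full twists in the smoothed diagram, follows
\cite{low}. Gradings that ignore orientation are standard; see for instance
\cite{vir,wat}.

Section \ref{background} fixes gradings and states the facts about Khovanov
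homology that we quote. Section \ref{twisted} treats twisted links. Section
\ref{braids}, which does not depend on Section \ref{twisted}, treats closed
$3$-braids. The results of \cite{low} on Turaev genus and odd Khovanov homology
are not considered.

\section{Background on Khovanov homology}
\label{background}

In this section and the next, coefficients lie in $\Z$ or in a field. Let
$C(D)$ be the cube of resolutions complex of a link diagram $D$ \cite{kho,bn}.
A generator is a smoothing of all the crossings, with a label $1$ or $X$ on
each circle. Let $r$ be its number of $1$-smoothings, and let
$$g=r+\#\{\text{labels }X\}-\#\{\text{labels }1\}.$$
The differential raises $r$ by $1$ and $g$ by $2$, and the parity of $g$ is
constant on $C(D)$. Neither grading involves an orientation. If $D$ is
oriented, with $\Pos(D)$ positive and $\Neg(D)$ negative crossings, then the
homology of $C(D)$ is the link invariant $Kh$, graded by
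\begin{equation}
\label{gradings}
i=r-\Neg(D),\qquad \delta=\Pos(D)-g.
\end{equation}
It is never zero, because the Jones polynomial is never zero. Write $J(D)$ for
its $g$-span. The length of $J(D)$ determines the width.

We quote two standard facts. The first holds because mirroring a diagram
dualizes its complex \cite{kho}.

\begin{proposition}[Khovanov]
\label{mirror}
If $\overline L$ is the mirror image of $L$ and $\F$ is a field, then
$Kh^{i,j}(\overline L;\F)\cong Kh^{-i,-j}(L;\F)$.
\end{proposition}

The second comes from Lee's computation of her deformed homology, to which
$Kh(L;\Q)$ converges \cite{lee,ras}; see also the summary in
\cite[Section 3]{turn}.

\begin{theorem}[Lee]
\label{lee}
The dimension of $Kh^{i,*}(L;\Q)$ is at least the number of sublinks
$E\subseteq L$, including $\emptyset$ and $L$, such that
$2\operatorname{lk}(E,L\setminus E)=i$.
\end{theorem}

Let $D_0$ and $D_1$ be the $0$- and $1$-smoothings of $D$ at one crossing. Then
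$C(D_1)$, with $r$ and $g$ both raised by $1$, is a subcomplex of $C(D)$ with
quotient $C(D_0)$. Writing $S$, $H$ and $Q$ for the homology of the subcomplex,
of $C(D)$ and of the quotient, we have the skein exact sequence
\begin{equation}
\label{les}
\cdots\to Q^{g-2}\to S^g\to H^g\to Q^g\to S^{g+2}\to\cdots.
\end{equation}
The maps into and out of $H$ also preserve $r$.

\begin{lemma}
\label{hull}
Let $[a_0,b_0]=J(D_0)$ and $[a_1,b_1]=J(D_1)+1$ be the spans of $Q$ and $S$.
Then
$$J(D)\subseteq[\min(a_0,a_1),\max(b_0,b_1)].$$
The left endpoints agree if $a_1\neq a_0+2$, and the right endpoints agree if
$b_1\neq b_0+2$.
\end{lemma}

\begin{proof}
The inclusion is immediate from \eqref{les}. The four endpoints have the same
parity. If $a_1\le a_0$, then $S^{a_1}$ injects into $H$, and if $a_1>a_0+2$,
then $H^{a_0}$ surjects onto $Q^{a_0}$. If $b_1\le b_0$, then $H^{b_0}$
surjects onto $Q^{b_0}$, and if $b_1>b_0+2$, then $S^{b_1}$ injects into $H$.
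\end{proof}

\section{Twisted links}
\label{twisted}

Call $D$ \emph{width-preserving} at a crossing $x$ if, in the notation of Lemma
\ref{hull},
\begin{equation}
\label{wp}
a_1-a_0\neq2\qquad\text{and}\qquad b_1-b_0\neq2.
\end{equation}

To compare this with the definition in \cite{low}, orient $D$ and let
$\varepsilon$ be the sign of $x$. Let $D_v$ be the oriented smoothing, $D_h$
the other smoothing with any orientation, and $D_+$ the diagram with $x$ made
positive. Put $\nu=\Neg(D_h)-\Neg(D_+)$. The requirement in \cite{low} is that
$\delta_v-\delta_h-\nu\neq\varepsilon$ for corresponding endpoints
$\delta_v,\delta_h$ of the $\delta$-spans of $Kh(D_v)$ and $Kh(D_h)$. Since
$\Pos(D_v)-\Pos(D_h)=\nu$, this says by \eqref{gradings} that
$g_h-g_v\ne\varepsilon$ for corresponding endpoints of $J(D_h)$ and $J(D_v)$.
The pair $(D_0,D_1)$ is $(D_v,D_h)$ if $\varepsilon=1$ and $(D_h,D_v)$ if
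$\varepsilon=-1$, so in both cases we recover \eqref{wp}.

An \emph{alternating rational tangle extending $x$} is built from a first
crossing $x$ by repeatedly attaching a translate of $x$ to two adjacent ends of
the tangle built so far. Substituting such a tangle $\tau$ for $x$ gives a
diagram $D_\tau$. The next theorem generalizes a result of Champanerkar and
Kofman \cite{ck}. As in \cite{low}, we double one crossing at a time; the
grading $g$ removes the cases that arise there from orientations.

\begin{theorem}[Lowrance]
\label{twist}
If $D$ is width-preserving at $x$, then $w_{Kh}(D_\tau)=w_{Kh}(D)$ for every
alternating rational tangle $\tau$ extending $x$.
\end{theorem}

\begin{proof}
We show also that $D_\tau$ is width-preserving at the first crossing of $\tau$.
Put $J_k=[a_k,b_k]$. By Lemma \ref{hull}, $J=J(D)$ is the convex hull of $J_0$
and $J_1$.

Suppose that $\tau$ has two crossings, and smooth either one. One smoothing
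gives $D$. The other, say the $k$-smoothing, gives $D_k$ with a curl, which is
positive if $k=0$ and negative if $k=1$. By \eqref{gradings}, a positive curl
raises $g$ by $1$ and a negative curl does not change it. Thus the pair
$(J_0,J_1)$ is replaced by
$$(J_0+1,\;J+1)\qquad\text{or}\qquad(J,\;J_1).$$
Each difference in \eqref{wp} is unchanged or becomes $0$, and the convex hull
is a translate of $J$. Lemma \ref{hull} gives both assertions.

A longer tangle is obtained from one with one crossing fewer by doubling its
first crossing in this way, so induction finishes the proof.
\end{proof}

\section{Closed 3-braids}
\label{braids}

Let $h=(\s_1\s_2)^3$ be the full twist, which is central in $B_3$. One use of
the braid relation gives each of the expressions
\begin{equation}
\label{h}
h=\s_1^2\s_2\s_1^2\s_2=\s_1\s_2^2\s_1\s_2^2.
\end{equation}
Conjugacy is denoted by $\sim$. Until Theorem \ref{main}, coefficients lie in
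an arbitrary field.

\subsection{Smoothed braids}

We allow words in the letters $\s_k^{\pm1}$ and $U_k$ for $k=1,2$, where $U_k$
is the cup-cap smoothing of $\s_k$. For such a word $w$, let $\iota(w)$ be the
number of letters $\s_1^{-1},\s_2^{-1}$, and let $D$ be the closure. Define
$H(w)$ to be the homology of $C(D)$ with the gradings $t=r-\iota(w)$ and
$d=g-\iota(w)$. For any orientation of $D$,
\begin{equation}
\label{td}
t=i+\Neg(D)-\iota(w),\qquad d=\Pos(D)-\iota(w)-\delta.
\end{equation}
Hence $H(w)$ is unchanged by cyclic rotation and by the relations of $B_3$:
cancelling $\s_k\s_k^{-1}$ lowers each of $\Pos$, $\Neg$ and $\iota$ by one,
and the braid relation changes none of them. Let $I(w)$ be the $d$-span of
$H(w)$. For a braid with exponent sum $e$ and its usual orientation,
\begin{equation}
\label{braidgr}
t=i,\qquad d=e-\delta.
\end{equation}

Let $\sh{a,b}$ denote the shift that raises $t$ by $a$ and $d$ by $b$. When a
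letter is inserted into a word $uv$, the terms of \eqref{les} are as follows.
\begin{equation}
\label{insert}
\begin{array}{c|c|c}
S & H & Q\\ \hline
H(uU_kv)\sh{1,1} & H(u\s_kv) & H(uv)\\
H(uv) & H(u\s_k^{-1}v) & H(uU_kv)\sh{-1,-1}
\end{array}
\end{equation}
Lemma \ref{hull} applies to the $d$-spans in either row.

\begin{lemma}
\label{absorb}
Inserting $\s_k^c$ next to a letter $U_k$ shifts $H$ by $\sh{c,0}$. If $u,v$
are braid words and $n\geq0$, then $H(h^nuU_kv)\cong H(uU_kv)\sh{4n,2n}$.
\end{lemma}

\begin{proof}
Next to $U_k$, the letter $\s_k$ is a negative curl and $\s_k^{-1}$ is a
positive curl. The first claim follows from \eqref{td}.

Move a factor $h$ next to $U_k$. Two of its strands are then joined by a cap,
and the twist is undone by rotating the cap about the third strand. The capped
strands have opposite directions, so exactly one of the three pairs of strands
runs in parallel. Each pair crosses twice in $h$. Thus $h$ contributes two
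positive and four negative crossings, and \eqref{td} gives the shift
$\sh{4,2}$.
\end{proof}

The next two lemmas are small cases of known results on alternating links
\cite{lee} and positive links \cite{kho2}. We prove them directly.

\begin{lemma}
\label{alt}
If $w$ is a word in $\s_1$ and $\s_2^{-1}$ that contains $\s_1$, then
$I(U_2w)=[0,2]$.
\end{lemma}

\begin{proof}
By rotation and Lemma \ref{absorb}, we may assume that $w$ ends in $\s_1$. We
prove together that
$$I(U_2w)=[0,2]\qquad\text{and}\qquad I(U_2U_1w)=[-1,1].$$
For $w=\s_1$ the closures are unknots with one crossing, positive in the first
case and negative in the second, and \eqref{td} applies.

Assume both statements for $w$. By Lemma \ref{absorb}, the first holds for
$\s_2^{-1}w$ and the second for $\s_1w$. For the word $U_2\s_1w$, the terms $S$
and $Q$ of \eqref{insert} have spans $I(U_2U_1w)+1$ and $I(U_2w)$, both equal
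to $[0,2]$. For $U_2U_1\s_2^{-1}w$, the planar isotopy $U_2U_1U_2=U_2$ shows
that they have spans $I(U_2U_1w)$ and $I(U_2w)-1$, both equal to $[-1,1]$. Now
apply Lemma \ref{hull}.
\end{proof}

\begin{lemma}
\label{positive}
If $w$ is conjugate to a positive braid, then $H(w)$ is nonzero in degree
$d=1$.
\end{lemma}

\begin{proof}
For a positive word, the smoothing with $r=0$ consists of three nested circles,
and each edge of the cube leaving it merges two neighbors. So
$$1\otimes X\otimes X-X\otimes1\otimes X+X\otimes X\otimes1$$
is a cycle with $d=1$. It is not a boundary, since it has $r=0$.
\end{proof}

\subsection{Torus links and two twist families}

Set
$$\alpha(n,c)=h^n\s_1^c\s_2^{-1},\qquad \beta(n,m)=h^n\s_2^m.$$
By \eqref{h} we have $h\s_2^{-1}=\s_1^2\s_2\s_1^2$, and therefore
\begin{equation}
\label{key}
\alpha(n,c)\sim h^{n-1}\s_1^{c+4}\s_2.
\end{equation}
In particular, $\alpha(n,c)$ is conjugate to a positive braid when $n\ge1$ and
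$c\geq-4$. The two families meet twice for each $n$, since
$\alpha(n,0)=\beta(n,-1)$ and $\beta(n,1)\sim\alpha(n+1,-4)$. This gives a
chain
\begin{equation}
\label{chain}
\begin{split}
\s_1\s_2\sim{}&\alpha(1,-3)\to\cdots\to\alpha(1,0)=\beta(1,-1)
 \to\beta(1,0)\to\beta(1,1)\\
\sim{}&\alpha(2,-4)\to\cdots\to\alpha(2,0)=\beta(2,-1)
 \to\beta(2,0)\to\beta(2,1)\sim\cdots
\end{split}
\end{equation}
in which each arrow inserts one positive letter.

The closure of $U_1\s_2^{-1}$ is an unknot with one negative crossing, and that
of $U_2$ is a pair of circles. Their homologies lie in $t=0$ and have spans
$[-2,0]$ and $[-2,2]$. By Lemma \ref{absorb}, the term $S$ of \eqref{insert}
for a step in either family is one of these two, shifted as follows.
\begin{equation}
\label{table}
\begin{array}{c|c|c|c}
\text{step} & \dim S & t\text{-degree of }S & d\text{-span of }S\\ \hline
\alpha(n,c)\to\alpha(n,c+1) & 2 & 4n+c+1 & [2n-1,\,2n+1]\\
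\beta(n,m)\to\beta(n,m+1) & 4 & 4n+m+1 & [2n-1,\,2n+3]
\end{array}
\end{equation}

\begin{lemma}
\label{count}
For $n\geq1$, the homology $H(h^n)$ is nonzero in degree $d=2n+3$.
\end{lemma}

\begin{proof}
By the universal coefficient theorem, it is enough to work over $\Q$. Follow
\eqref{chain} from the unknot $\s_1\s_2$, whose homology lies in $t=0$, to
$\alpha(n,0)=\beta(n,-1)$. By \eqref{table}, every term $S$ on the way has
$t<4n$ except the last, which has dimension $2$. So $H(\beta(n,-1))$ has
dimension at most $2$ in degree $t=4n$.

The next step gives an exact sequence
$$S\to H^{t=4n}(h^n)\to H^{t=4n}(\beta(n,-1))$$
with $\dim S=4$. The closure of $h^n$ has three components with pairwise
linking numbers $n$. Applied to its six proper nonempty sublinks, Theorem
\ref{lee} shows that the middle term has dimension at least $6$. Hence the
first map is injective. It preserves $d$, and $S$ is nonzero in degree
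$d=2n+3$.
\end{proof}

\begin{proposition}
\label{families}
Let $n\ge1$. Then
\begin{enumerate}
\item $I(\alpha(n,c))=[1,2n+1]$ for all $c\geq-3$, and
\item $I(\beta(n,m))=[1,2n+3]$ for all $m\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the equality in (1) holds for some $c\geq-4$, then it holds for $c+1$.
Indeed, by \eqref{table} and Lemma \ref{hull}, the new span lies in $[1,2n+1]$
and has right endpoint $2n+1$, and by Lemma \ref{positive} it contains $1$. For
the same reasons, the equality in (2) passes from $m\geq0$ to $m+1$.

It remains to start each family, which we do in the order of \eqref{chain}. The
unknot $\alpha(1,-3)$ has span $[1,3]$ by \eqref{braidgr}. Given (1) for $n$,
the step $\alpha(n,0)\to\beta(n,0)$ shows that $I(h^n)\subseteq[1,2n+3]$.
Equality holds by Lemmas \ref{positive} and \ref{count}, which gives (2) for
$n$. Then $\alpha(n+1,-4)\sim\beta(n,1)$ has span $[1,2n+3]$, which gives (1)
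for $n+1$.
\end{proof}

\subsection{The width of a closed 3-braid}

The formula is stated in terms of the normal forms of \cite{mur}.

\begin{theorem}[Murasugi]
\label{murasugi}
Every $3$-braid is conjugate to a braid $h^nA$, where $n\in\Z$ and $A$ is of
one of the following types:
\begin{enumerate}
\item $\s_1^{p_1}\s_2^{-q_1}\cdots\s_1^{p_s}\s_2^{-q_s}$, with $s$ and all
$p_k,q_k$ positive;
\item $\s_2^m$, with $m\in\Z$;
\item $\s_1^m\s_2^{-1}$, with $m\in\{-1,-2,-3\}$.
\end{enumerate}
\end{theorem}

For $n>0$, Proposition \ref{families} covers type (3), and type (2) with
$m\geq-1$. The next two propositions cover the rest.

\begin{proposition}
\label{negative}
We have $I(h^nA)=[1,2n+1]$ if $n\geq1$ and $A$ is of type (1), and also if
$n\geq2$ and $A=\s_2^m$ with $m<0$.
\end{proposition}

\begin{proof}
Delete from $A$ all the letters $\s_2^{-1}$ but the last. The resulting braid
is $\alpha(n,c)$ for some $c\ge0$, and has span $[1,2n+1]$. Put the letters
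back one at a time, using the second row of \eqref{insert}. By Lemma
\ref{absorb}, the term $Q$ always has span $I(U_2w)+2n-1$ for some word $w$ in
$\s_1$ and $\s_2^{-1}$.

In the first case $w$ contains $\s_1$, so this span is $[2n-1,2n+1]$ by Lemma
\ref{alt}. In the second case $w$ is a power of $\s_2^{-1}$, so it is
$I(U_2)+2n-1=[2n-3,2n+1]$. Either way its left endpoint is at least $1$ and its
right endpoint is $2n+1$. By Lemma \ref{hull}, the span of the braid stays
equal to $[1,2n+1]$.
\end{proof}

\begin{proposition}
\label{exception}
The span $I(h\s_2^m)$ is $[1,3]$ for $-3\le m\le-1$, and $[-1,3]$ for
$m\leq-4$.
\end{proposition}

\begin{proof}
By \eqref{h}, $h\s_2^m=(\s_1\s_2^2\s_1)\s_2^{m+2}$. In the factor
$\s_1\s_2^2\s_1$, the first strand encircles the other two. So the closure is
the closed $2$-braid with $m+2$ half twists, together with its axis. Its mirror
image is therefore the closure of $h\s_2^{-4-m}$ with the axis reversed.
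Reversing the axis turns four positive crossings negative, which lowers
$\delta$ by $4$. The two exponent sums add up to $8$, so Proposition
\ref{mirror} and \eqref{braidgr} give
$$I(h\s_2^{-4-m})=4-I(h\s_2^m).$$
By Proposition \ref{families}, the span is $[1,5]$ for $m\geq0$ and $[1,3]$ for
$m=-1$. This settles $m\leq-4$ and $m=-3$.

Finally, $h\s_2^{-2}\sim\s_1^2\s_2^2$ is obtained by adding $\s_2$ to
$\s_1^2\s_2\sim\alpha(1,-2)$. Here $Q$ has span $[1,3]$, and $S$ has span
$I(U_2\s_1^2)+1=[1,3]$ by Lemmas \ref{absorb} and \ref{alt}. Lemma \ref{hull}
settles $m=-2$.
\end{proof}

Following \cite{low}, say that a normal form $h^nA$ with $n\ne0$ has
\emph{cancellation} if some letter of $A$ has exponent of sign opposite to that
of $n$.

\begin{theorem}[Lowrance]
\label{main}
Let $L$ be the closure of a normal form $h^nA$ with $n\neq0$. With coefficients
in $\Z$ or in any field,
$$
w_{Kh}(L)=
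\begin{cases}
|n|+2 & \text{if there is no cancellation, or if }
 h^nA=h^{\pm1}\s_2^{\mp m}\text{ with }m>3,\\
|n|+1 & \text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{proof}
First work over a field. By \eqref{braidgr}, a span $I=[1,2N+1]$ gives width
$N+1$, and $I=[-1,3]$ gives width $3$. So for $n>0$ the formula is the content
of Propositions \ref{families}, \ref{negative} and \ref{exception}.

For $n<0$, use Proposition \ref{mirror}. The mirror image is obtained by
inverting each letter, which turns $h^n$ into $h^{|n|}$. Type (1) remains of
type (1) after conjugation by $\s_1\s_2\s_1$, which exchanges the generators,
and a rotation. In type (2), the pair $(n,m)$ becomes $(-n,-m)$. Type (3) has
no cancellation, and its mirror image is
$$h^{|n|}\s_1^{|m|}\s_2\sim\alpha(|n|+1,\,|m|-4)$$
by \eqref{key}. This has width $|n|+2$ by Proposition \ref{families}.

In every case we have found a $\delta$-span that does not depend on the field.
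If $Kh^{i,j}(L)\neq0$, then $Kh^{i,j}(L)\otimes\F\ne0$ for some prime field
$\F$, and this space embeds in $Kh^{i,j}(L;\F)$. So the integral span lies in
the common span. It also contains the rational span, and hence the two are
equal.
\end{proof}

\begin{remark}
The proof locates the extreme diagonals as well, in agreement with \cite{low}.
Let $e$ be the exponent sum and $N=w_{Kh}(L)-1$. For $n>0$, the $\delta$-span
is $[e-2N-1,\,e-1]$, except that it is $[e-3,\,e+1]$ for $h\s_2^{-m}$ with
$m>3$. For $n<0$, it is $[e+1,\,e+2N+1]$, except that it is $[e-1,\,e+3]$ for
$h^{-1}\s_2^{m}$ with $m>3$.
\end{remark}

\end{document}
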